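\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\lab}[1]{\ell\mathsf{IK}_{#1}}
\newcommand{\mlab}[1]{\mathsf{m}\ell\mathsf{IK}_{#1}}
\newcommand{\dlab}[1]{{\lor}\ell\mathsf{IK}_{#1}}
\newcommand{\PP}[1]{\mathscr{P}_{#1}}
\newcommand{\pf}{\vdash^{\infty}}
\newcommand{\To}{\Rightarrow}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\hyp}[1]{\langle #1\rangle}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\port}{\mathrm{port}}
\newcommand{\tok}{\mathrm{tok}}
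\newcommand{\own}{\mathrm{own}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wh}[1]{\widehat{\mathsf{#1}}}

\title{Intuitionistic G\"odel-L\"ob logic over universal frame theories:\\ completeness and the constructible reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, van der Giessen and Marin proved that a non-wellfounded labelled calculus is sound and complete for intuitionistic models whose accessibility relation is transitive and terminating. We extend this theorem, for predicate models, from transitivity to every recursive universal theory of frames, and we obtain cut-free proofs. The argument assumes that there are only countably many constructible reals. This is much weaker than the existence of $0^\sharp$, which the original proof used.

The assumption is also necessary. We give a finite universal theory of transitive frames and a valid formula that is provable if and only if $\aleph_1^L$ is countable. Thus the general completeness theorem is independent of ZFC. Nor can `universal' be relaxed to `geometric': we refute completeness, in ZFC, for a finite geometric theory of transitive frames.
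\end{abstract}

\section{Introduction}

\emph{G\"odel-L\"ob logic} $\s{GL}$ is the modal logic of provability in Peano Arithmetic \cite{Solovay76}. It is also the logic of the frames that are transitive and \emph{terminating}, i.e.\ without infinite paths. Proof theory treats these two conditions differently. Transitivity is first-order and becomes a rule of a labelled calculus \cite{Negri05}. Termination is not first-order, but it can be captured by admitting \emph{non-wellfounded} proofs \cite{Shamkanov14}.

In the intuitionistic setting, first-order conditions were treated uniformly by Simpson \cite{Simpson94}. For every \emph{geometric} theory of frames, his labelled calculus is complete for the Kripke predicate models of the theory. Termination was treated by Das, van der Giessen and Marin \cite{DGM}. They took Simpson's calculus for transitive frames and allowed those infinite branches along which an infinite path of relational atoms is built. Their main theorem says that this system, its multi-succedent variant, and the transitive terminating models (predicate or birelational) all determine one logic, $\s{IGL}$. Their proof uses analytic determinacy, that is, the existence of $0^\sharp$. Aguilera and Pacheco \cite{AP} later showed that ZFC suffices.

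The condition on infinite branches does not mention transitivity. One would therefore like a common generalisation of the theorems of \cite{Simpson94} and \cite{DGM}, in which termination is combined with an arbitrary frame theory.

\paragraph*{Contribution}
We determine how far such a generalisation holds. For a geometric theory $T$, let $\lab T$ be Simpson's calculus with the infinite proofs of \cite{DGM}, and let $\PP T$ be the class of terminating predicate models of $T$. Our main result (Corollary~\ref{cor:main}) is the following equivalence.
\begin{quote}
\emph{$\lab T$ is complete for $\PP T$ for every finite universal theory $T$ if and only if $\aleph_1^L$ is countable. In that case it is cut-free complete for every recursive universal $T$.}
\end{quote}
The hypothesis fails in $L$ and can be made true by forcing. Unlike $0^\sharp$, it has no large cardinal strength. The equivalence also has a version for all universal theories.

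For sufficiency (Theorem~\ref{thm:complete}) we replace determinacy by a priority argument. The idea is that Prover can only lose an infinite play of the proof search game by repeating some move infinitely often, and such repetitions give her the opportunity to try every constructible plan. For necessity (Theorem~\ref{thm:necessary}) we encode the perfect set game of a coanalytic set in one finite theory of transitive frames. The same coding method refutes completeness for geometric theories (Theorem~\ref{thm:geometric}). All three results use a cut-elimination theorem that holds in ZFC for every geometric theory (Theorem~\ref{thm:cut}). Its instance for transitivity was conjectured at the end of \cite{DGM}. Figure~\ref{fig:tour} displays the positive results. Full proofs are in the appendices.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\node (a) at (0,2) {$\lab T$, cut-free};
\node (b) at (7,2) {$\lab T$};
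\node (c) at (7,0) {$\PP T$};
\node (d) at (0,0) {$\mlab T$};
\draw[->] (a) -- (b);
\draw[->] (b) -- node[right]{Proposition~\ref{prop:sound}} (c);
\draw[->,dashed] (c) -- node[above]{Theorem~\ref{thm:complete}} (d);
\draw[->] (d) -- node[left]{Theorem~\ref{thm:cut}} (a);
\end{tikzpicture}
\caption{Inclusions of logics. Solid arrows hold for all geometric $T$. The dashed arrow holds when $T$ is universal and $\aleph_1^{L[T]}$ is countable. By Section~\ref{sec:necessity}, neither condition can be dropped.}
\label{fig:tour}
\end{figure}

\paragraph*{Other related work}
The closest results concern transitivity alone. Aguilera and Pacheco \cite{AP} use cyclic proofs and open games. Lyon \cite{Lyon} develops this approach for intuitionistic Grzegorczyk logic, obtaining cut-free completeness for multi-succedent nested sequents. Fern\'andez-Duque \cite{FD} gives a finite Hilbert axiomatisation of $\s{IGL}$, and reports that $\s{IGL}$ is decidable and has the finite model property. The arguments of \cite{FD,Lyon} apply Kruskal's theorem to tree-shaped sequents or models. General frame rules destroy that shape, and cyclic proofs are indeed incomplete in our setting (Corollary~\ref{cor:nocyclic}).

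Several of our tools are borrowed. The use of a proof search game, and of disjunctions of labelled formulas to simulate multiple succedents, follows \cite{DGM}. Lemma~\ref{lem:targets} adapts the derivative from the Mansfield--Solovay perfect set theorem \cite{Mansfield,Solovay69}, and the counting in Lemma~\ref{lem:countable} is that of Davis's perfect set game \cite{Davis}. Our cut-elimination combines a Krivine-style machine \cite{Krivine}, Mints's repetition rule \cite{Mints}, and reducibility through stacks as in \cite{LS}. Reading one infinite proof as a family of wellfounded ones is an idea familiar from Girard's $\Pi^1_2$-logic \cite{Girard}.

\section{Preliminaries on predicate models and labelled systems}\label{sec:prelim}

We work in ZFC throughout.

\subsection{Language and semantics}

Modal formulas are built from propositional letters and $\bot$ by $\land,\lor,\to,\Box,\Diamond$, with $\lnot A:=A\to\bot$. A formula is \textbf{positive} if it contains neither $\to$ nor $\Box$.

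Frames are described in the first-order language with one binary symbol $R$ and no equality. A \textbf{geometric clause} is a sentence
\begin{equation}\label{eq:clause}
\forall\vec x\,\Big(\alpha(\vec x)\to\bigvee_{j<n}\exists\vec y\;\beta_j(\vec x,\vec y)\Big)\qquad(n\geq0),
\end{equation}
where $\alpha$ and the $\beta_j$ are finite conjunctions of atoms. It is \textbf{universal} if $\vec y$ is empty. A geometric (universal) \textbf{theory} is a set of geometric (universal) clauses. Every universal sentence is classically equivalent to finitely many universal clauses. Likewise $\forall\vec x(\alpha\to\beta)$, with $\alpha$ existential and $\beta$ existential and negation-free, is equivalent to finitely many geometric clauses: negated atoms of $\alpha$ move to the conclusion. We make these conversions silently.

\begin{definition}[Predicate models]
A \textbf{Kripke structure} is a poset $(W,\leq)$ of worlds with, for each $w\in W$, a nonempty set $D_w$, a relation $R_w$ on $D_w$, and a subset of $D_w$ for each letter, all increasing with $w$. For $d\in D_w$, the relation $w,d\vDash A$ is defined classically for letters, $\bot$, $\land$ and $\lor$, and further:
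\begin{itemize}
\item $w,d\vDash A\to B$ if $w',d\vDash A$ implies $w',d\vDash B$ for all $w'\geq w$;
\item $w,d\vDash\Box A$ if $w',e\vDash A$ whenever $w'\geq w$ and $dR_{w'}e$;
\item $w,d\vDash\Diamond A$ if $w,e\vDash A$ for some $e$ with $dR_we$.
\end{itemize}
The structure is \textbf{terminating} if there are no $w_0\leq w_1\leq\cdots$ and $d_0,d_1,\dots$ with $d_iR_{w_i}d_{i+1}$ for all $i$. We write $\PP T$ for the class of terminating structures in which each $(D_w,R_w)$ satisfies $T$, and $\PP T\vDash A$ if $A$ holds at all $w,d$ in all of them.
\end{definition}

Satisfaction persists along $\leq$. A single relation is called terminating if it has no infinite path; in particular it then has no cycle. We say that $d$ \textbf{sees} $e$ if $dRe$.

\subsection{Labelled calculi and non-wellfounded proofs}

A sequent $\RR,\Gamma\To\varphi$ consists of a finite set $\RR$ of atoms $xRy$, a finite set $\Gamma$ of labelled formulas $x:A$, and one labelled formula $\varphi$. The system $\lab T$ is given in Figure~\ref{fig:rules}. A variable is \textbf{fresh} for a step if it occurs neither in the conclusion nor beneath it (nor among $\vec x$, in a frame rule).

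\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
rule & applies when & premisses\\\hline
$\s{id}$ & $\varphi=x:p\in\Gamma$ & none\\
$\bot$-$l$ & $x:\bot\in\Gamma$ & none\\
$\s{rep}$ & always & $\To\varphi$\\
$\s{cut}$ & always & $\To\chi$ \quad and \quad $\chi\To\varphi$\\
$\land$-$l$ & $x:A_0\land A_1\in\Gamma$ & $x:A_i\To\varphi$, for one $i$\\
$\lor$-$l$ & $x:A_0\lor A_1\in\Gamma$ & $x:A_0\To\varphi$ \quad and \quad $x:A_1\To\varphi$\\
$\to$-$l$ & $x:A\to B\in\Gamma$ & $\To x:A$ \quad and \quad $x:B\To\varphi$\\
$\Box$-$l$ & $x:\Box A\in\Gamma$, $xRy\in\RR$ & $y:A\To\varphi$\\
$\Diamond$-$l$ & $x:\Diamond A\in\Gamma$ & $xRy,\,y:A\To\varphi$, with $y$ fresh\\
$\land$-$r$ & $\varphi=x:A_0\land A_1$ & $\To x:A_0$ \quad and \quad $\To x:A_1$\\
$\lor$-$r$ & $\varphi=x:A_0\lor A_1$ & $\To x:A_i$, for one $i$\\
$\to$-$r$ & $\varphi=x:A\to B$ & $x:A\To x:B$\\
$\Box$-$r$ & $\varphi=x:\Box A$ & $xRy\To y:A$, with $y$ fresh\\
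$\Diamond$-$r$ & $\varphi=x:\Diamond A$, $xRy\in\RR$ & $\To y:A$\\
frame rule & \eqref{eq:clause} is in $T$, $\alpha(\vec x)\subseteq\RR$ & $\beta_j(\vec x,\vec y)\To\varphi$ for each $j<n$, with $\vec y$ fresh
\end{tabular}
\caption{The system $\lab T$. Every conclusion is $\RR,\Gamma\To\varphi$. Every premiss retains $\RR,\Gamma$ on the left, and only the additions are shown.}
\label{fig:rules}
\end{figure}

\begin{definition}[$\infty$-proofs]
An infinite branch of a derivation is \textbf{progressing} if the union of its sets $\RR$ is not terminating. An \textbf{$\infty$-proof} is a possibly infinite derivation, without open leaves, whose infinite branches are all progressing. We write $\lab T\pf A$ if $\To x_0:A$ has an $\infty$-proof.
\end{definition}

When $T$ is transitivity, $\PP T$ is the class $\mathscr P\s{IGL}$ of \cite{DGM}, and our calculus is a cumulative presentation of their $\ell\s{IGL}$. Accumulating left-hand sides turns their structural steps into $\s{rep}$. Conversely our rules are derivable from theirs by weakening and contraction, and $\s{rep}$ is a trivial thinning. Neither translation adds cuts, and on cumulative derivations their trace condition is the progress condition above.

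We use two variants. In $\dlab T$, any formula of a sequent may be a disjunction of labelled formulas, and the $\lor$ rules apply to these too. We identify $x:A\lor B$ with $(x:A)\lor(x:B)$. In the multi-succedent system $\mlab T$, the right-hand side is a finite set $\Delta$, which may be weakened. Premisses retain $\Delta$, except in $\to$-$r$ and $\Box$-$r$, where only the new formula remains on the right. In each system, a sequent with the same formula on both sides has a finite cut-free derivation.

As in \cite{DGM}, reading $\Delta$ as $\bigvee\Delta$ (or $x_0:\bot$ if it is empty) turns each step of $\mlab T$ into a finite derivation of $\dlab T$ with cuts. This may add formulas on the left, but it does not change relational atoms. Hence $\mlab T\pf A$ implies $\dlab T\pf A$.

\subsection{Constructible reals}

Theories and derivations are coded by reals. We need the following classical results; see \cite{Kanamori}, and \cite{Kechris,Solovay69} for the third item.

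\begin{fact}\label{fact}
Let $a$ be a real.
\begin{enumerate}
\item $L[a]$ contains only countably many reals iff $\aleph_1^{L[a]}$ is countable.
\item (Shoenfield) $\Sigma^1_2$ statements with parameters in $L[a]$ are absolute for $L[a]$.
\item There is a $\Pi^1_1(a)$ set $\CC_a\subseteq2^\omega$ which has no nonempty perfect subset and is countable only if $\aleph_1^{L[a]}$ is countable.
\item (Kleene--Brouwer normal form) For each $\Pi^1_1(a)$ set $\CC\subseteq 2^\omega$ there are linear orders $\prec_s$ on $\{0,\dots,|s|-1\}$, uniformly recursive in $a$ and $s\in2^{<\omega}$, such that $\prec_{s'}$ extends $\prec_s$ when $s\subseteq s'$, and $\xi\in\CC$ iff ${\prec_\xi}:=\bigcup_n{\prec_{\xi\restriction n}}$ is a well-order.
\end{enumerate}
\end{fact}

\section{Soundness and cut-elimination}\label{sec:cut}

In this section $T$ is any geometric theory. Soundness is the usual infinite descent.

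\begin{proposition}[Soundness]\label{prop:sound}
If $\dlab T\pf A$ then $\PP T\vDash A$.
\end{proposition}

To eliminate cuts we run the given proof on an abstract machine, which prints a cut-free derivation from the root upwards. The issue is whether the output is progressing. If one of its branches built a terminating relation, then the instances of the input proof over that relation would form a wellfounded tree. Induction on this tree shows that the machine halts along the branch.

\begin{theorem}[Cut-elimination]\label{thm:cut}
If $\dlab T\pf A$, then $A$ has a cut-free $\infty$-proof in $\lab T$. Hence $\lab T$, $\mlab T$ and $\dlab T$ prove the same modal formulas.
\end{theorem}

The main theorem of \cite{DGM}, which holds in ZFC by \cite{AP}, states that $\ell\s{IGL}$ proves exactly the formulas valid in the birelational models in which $R$ is transitive and $({\leq};R)$ is terminating. By Theorem~\ref{thm:cut}, all these formulas have cut-free proofs in $\ell\s{IGL}$, with no hypothesis beyond ZFC.

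\section{Completeness for universal theories via a priority argument}\label{sec:complete}

Fix a universal theory $T$ and a formula $A$, with set of subformulas $\Sigma$.

\begin{definition}[States]
A \textbf{state} $p=(D,\RR,\Gamma)$ consists of a finite nonempty set $D$ of variables, a relation $\RR$ on $D$, and a set $\Gamma\subseteq D\times\Sigma$ of labelled formulas, such that for formulas in $\Sigma$:
\begin{enumerate}
\item[(S1)] $(D,\RR)$ is a terminating model of $T$;
\item[(S2)] $x:\bot\notin\Gamma$; $x:B\land C\in\Gamma$ iff both $x:B$ and $x:C$ are in $\Gamma$; $x:B\lor C\in\Gamma$ iff at least one is;
\item[(S3)] if $x:B\to C$ and $x:B$ are in $\Gamma$ then so is $x:C$; and if $xRy\in\RR$, then $x:\Box B\in\Gamma$ implies $y:B\in\Gamma$, and $y:B\in\Gamma$ implies $x:\Diamond B\in\Gamma$;
\item[(S4)] if $x:\Diamond B\in\Gamma$ then $xRy\in\RR$ and $y:B\in\Gamma$ for some $y$.
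\end{enumerate}
We put $\Delta_p:=(D\times\Sigma)\setminus\Gamma$, and write $p\sqsubseteq q$ for componentwise inclusion.
\end{definition}

There are countably many states. Enumerate all labelled implications and boxes as $c_0,c_1,\dots$, and call them \textbf{challenges}. A challenge is \textbf{open} at $p$ if it lies in $\Delta_p$. An \textbf{answer} to it at $p$ is a state $r\sqsupseteq p$ such that:
\begin{itemize}
\item for $x:B\to C$, we have $x:B\in\Gamma_r$ and $x:C\in\Delta_r$;
\item for $x:\Box B$, we have $xRy\in\RR_r$ and $y:B\in\Delta_r$ for some $y$.
\end{itemize}
The argument rests on the following monotonicity property.
\begin{equation}\label{eq:mono}
\text{If $p\sqsubseteq q$, then every answer to $c_n$ at $q$ is an answer to $c_n$ at $p$.}
\end{equation}

\begin{definition}[Games]
Let $n\in\omega$ and let $X$ be a set of states. In the game $G(n,X)$, Prover repeatedly picks a challenge $c_i$ with $i\geq n$ that is open at the current state, and Denier moves to an answer. Denier loses if he cannot answer, if some state of the play (including the first) lies in $X$, or if the play is infinite and the union of its relations is not terminating. Otherwise he wins. Put
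\begin{align*}
V(n,X)&:=\{p\mid\text{Denier has no winning strategy in $G(n,X)$ from $p$}\},\\
N(n,X)&:=\{p\mid\text{$c_n$ is open at $p$ and all answers to it at $p$ lie in $V(n,X)$}\}.
\end{align*}
A set $Y\subseteq N(n,X)$ is \textbf{feasible} at $p\in N(n,X)$ if all answers to $c_n$ at $p$ lie in $V(n+1,X\cup Y)$.
\end{definition}

\begin{lemma}[Countermodels]\label{lem:counter}
If $\PP T\vDash A$, then every state $p$ with $x_0:A\in\Delta_p$ lies in $V(0,\varnothing)$.
\end{lemma}

We think of a feasible set as a plan: Prover plays $c_n$ now, and plays it again on reaching $Y$. The next lemma says that some plan is always available, and that any losing sequence of repetitions is excluded by a constructible plan.

\begin{lemma}[Plans]\label{lem:targets}
Let $X\in L[T]$ and $N=N(n,X)$. Then $N\in L[T]$, and:
\begin{enumerate}
\item $V(n,X)\subseteq V(n+1,X\cup N)$. In particular $N$ is feasible at each of its elements.
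\item Let $q_0\sqsubseteq q_1\sqsubseteq\cdots$ be states in $N$ whose relations have a terminating union. Then there is $Y\subseteq N$ in $L[T]$ which contains no $q_l$ and is feasible at $q_l$ for all large $l$.
\end{enumerate}
\end{lemma}

Prover keeps plans for several challenges at once, and gives priority to smaller indices.

\begin{proposition}\label{prop:strategy}
Suppose that $\aleph_1^{L[T]}$ is countable. From each state in $V(0,\varnothing)$, Prover has a strategy under which she always has a move, and every play that repeats some challenge infinitely often has a non-terminating union.
\end{proposition}

The remaining plays need no attention when the answers come from proof search. Since $T$ is universal, each new variable is then a successor of an old one, and K\"onig's Lemma supplies an infinite path.

\begin{theorem}[Completeness]\label{thm:complete}
Let $T$ be a universal theory such that $\aleph_1^{L[T]}$ is countable. For every formula $A$ the following are equivalent: \textup{(i)} $\PP T\vDash A$; \textup{(ii)} $\mlab T\pf A$; \textup{(iii)} $A$ has a cut-free $\infty$-proof in $\lab T$; \textup{(iv)} $\lab T\pf A$.
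\end{theorem}

\section{Necessity of the hypotheses via coding in transitive frames}\label{sec:necessity}

\subsection{From sorted frames to plain frames}

A frame theory cannot mention letters, so we first give it a way to recognise them. A \textbf{$k$-sorted frame} is a strict partial order $F$, partitioned into possibly empty sorts $F_1,\dots,F_k$, such that each sort is a disjoint union of chains and no point sees a point of a smaller sort. Given finite forests $M_0,\dots,M_k$ of \textbf{markers}, the \textbf{padding} of $F$ is obtained by adding their disjoint union, letting each point of $F_i$ see all of $M_i,\dots,M_k$, and adding a root that sees every other point. The padding is transitive. It is terminating if each sort is. Its \textbf{standard valuation} makes a letter $p_i$ true exactly on $F_i$, and a letter $q_m$ true exactly at the marker $m$.

\begin{lemma}[Sorts]\label{lem:sorts}
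For each $k$ there are forests $M_0,\dots,M_k$, existential formulas $\sort_i(y)$ in the language of frames, and a modal formula $\Psi$, with the following properties.
\begin{enumerate}
\item $\Psi$ is a conjunction of positive formulas and formulas $\Box(B\to C)$ with $B,C$ positive.
\item In every padding, $\sort_i$ defines $F_i$, and $\Psi$ is classically true at the root under the standard valuation.
\item In a Kripke structure with transitive relations, if $w,d\vDash\Psi$, $dR_we$ and $w,e\vDash p_i$, then $(D_w,R_w)$ satisfies $\sort_i(e)$.
\end{enumerate}
\end{lemma}

\subsection{A finite universal theory for the perfect set game}

Take $\CC=\CC_\varnothing$ and its orders $\prec_s$ from Fact~\ref{fact}. In the perfect set game, Denier repeatedly extends a binary string by a finite string, and Prover then adds one bit. Denier wins if the limit is in $\CC$. We represent each round by a finite block of \emph{cells}, numbered $0,\dots,n$, which carry the bits.

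Fix a finite set $\mathcal H$ of function-free Horn clauses, with predicates of arity one or two, that computes $\prec_s$ in the following sense. Its input predicates $\s Z,\s S,\s Y_0,\s Y_1$ occur only in premisses. For $s\in2^{\leq\omega}$, let $\mathcal H_s$ be its least model on $\omega$ in which $\s Z=\{0\}$, $\s S$ is the successor relation and $\s Y_b=s^{-1}(b)$. Then a predicate $\s{Gt}(i,j)$ holds in $\mathcal H_s$ iff $j\prec_si$. Appendix~\ref{app:necessity} recalls why $\mathcal H$ exists.

Let $U$ consist of $\mathcal H$ and the following clauses about cells.
\begin{align*}
&\text{(U1)}&&\s S(o,o')\to\s{Done}(o),\qquad \s S(o,o')\to\s Y_0(o)\lor\s Y_1(o);\\
&\text{(U2)}&&\s Z(o)\land\s Z(o')\to\s{Eq}(o,o'),\qquad \s{Eq}(o,o')\land\s S(o,u)\land\s S(o',u')\to\s{Eq}(u,u'),\\
&&&\s{Eq}(o,o')\land\s Y_0(o)\land\s Y_1(o')\to\bot;\\
&\text{(U3)}&&\s{Blk}(o,o')\land\s{Ext}(o)\to\s{Old}(o)\lor\s{Ext}(o')\lor\s S(o,o'),\qquad \s S(o,o')\land\s{Done}(o')\to\s{Old}(o);\\
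&\text{(U4)}&&\s{Done}(u)\land\s{Done}(u')\land\s{Eq}(u,o)\land\s{Eq}(u',o')\land\s{Gt}(o,o')\to\s{Ord}(u,u').
\end{align*}
Informally, $\s{Blk}$ means `same block' and $\s{Eq}$ means `same number'. A cell is $\s{Ext}$ once it has a successor, and $\s{Old}$ once that successor is $\s{Done}$.

We apply Lemma~\ref{lem:sorts} to the following sorts, in this order: $\s A$ (chains that generate blocks); $\s O$ (cells); a sort of \emph{ports} for each predicate $P\neq\s{Blk}$ of $U$, and one more sort of ports written $=$; $\s V$ (points on which $R$ copies $\s{Ord}$); and $\s K$ (\emph{tokens}). A fact $P(o,o')$ is stored as an edge from the $P$-port of $o$ to the token of $o'$. Thus we define:
\begin{align*}
\port_P(o,u)&:=oRu\land\sort_P(u),\\
\tok(o,t)&:=\sort_{\s K}(t)\land\exists u\,(\port_=(o,u)\land uRt),\\
\own(o,v)&:=\sort_{\s V}(v)\land oRv\land\exists t\,(\tok(o,t)\land vRt),\\
\s{Blk}^\exists(o,o')&:=\exists a\,(\sort_{\s A}(a)\land aRo\land aRo'),\\
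P^\exists(o,o')&:=\exists u,t\,(\port_P(o,u)\land\tok(o',t)\land uRt),\\
P^\forall(o,o')&:=\forall u,t\,(\port_P(o,u)\land\tok(o',t)\to uRt).
\end{align*}
For unary $P$ put $P^\exists(o):=\exists u,t\,(\port_P(o,u)\land\sort_{\s K}(t)\land uRt)$ and $P^\forall(o):=P^\forall(o,o)$, and let $\widehat P$ be the modal formula $\Diamond(p_P\land\Diamond p_{\s K})$.

\begin{definition}
The finite universal theory $T^*$ consists of transitivity; the clauses of $U$, with variables restricted to $\sort_{\s O}$ and each $P$ replaced by $P^\exists$ in premisses and by $P^\forall$ in conclusions; and
\begin{align*}
&\text{(V1)}&&\sort_{\s O}(o)\land\sort_{\s V}(v)\land oRv\land\tok(o,t)\to vRt\lor\s{Done}^\forall(o),\\
&\text{(V2)}&&\sort_{\s O}(o)\land\sort_{\s O}(o')\land\s{Ord}^\exists(o,o')\land\own(o,v)\land\own(o',v')\to vRv'.
\end{align*}
The formula $A^*$ is $\lnot\Phi$, where $\Phi$ is the conjunction of $\Psi$ and
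\begin{gather*}
\Box(p_{\s A}\to\Diamond p_{\s O}),\qquad \Box\big(p_{\s A}\land\Diamond(p_{\s O}\land\wh{Ext})\to\Diamond p_{\s A}\big),\\
\Box\Big(p_{\s O}\to\Diamond p_{\s V}\land\Diamond(p_=\land\Diamond p_{\s K})\land\textstyle\bigwedge_{P\neq\s{Blk}}\Diamond p_P\Big),\qquad\Box(p_{\s O}\to\theta),\qquad\lnot\Box\chi,
\end{gather*}
with
\begin{align*}
\theta&:=\big((\wh{Ext}\to\wh{Old})\to\wh{Done}\big)\lor\big((\lnot\wh Y_0\lor\lnot\wh Y_1)\to\wh{Done}\big),\\
\chi&:=p_{\s A}\land\Diamond(p_{\s O}\land\wh Z)\to\Diamond(p_{\s O}\land\wh{Done}).
\end{align*}
\end{definition}

The conjunct $\lnot\Box\chi$ says that a new block can always be started. The formula $\theta$ says that an unfinished cell can either be given a successor, or be given whichever bit Prover likes. Termination forces the second case eventually. So a model of $\Phi$ would yield a perfect subset of $\CC$, whereas a proof of $\lnot\Phi$ acts as a winning strategy for Prover.

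\begin{lemma}\label{lem:valid}
$\PP{T^*}\vDash A^*$.
\end{lemma}

\begin{lemma}\label{lem:countable}
If $\lab{T^*}\pf A^*$ then $\CC$ is countable.
\end{lemma}

With Fact~\ref{fact} and Theorem~\ref{thm:complete}, these two lemmas give:

\begin{theorem}[Necessity]\label{thm:necessary}
The formula $A^*$ is valid over $\PP{T^*}$, and $\lab{T^*}\pf A^*$ if and only if $\aleph_1^L$ is countable.
\end{theorem}

Say that \textbf{completeness holds for $T$} if $\PP T\vDash A$ implies $\lab T\pf A$ for all $A$.

\begin{corollary}\label{cor:main}
The following are equivalent, and independent of ZFC if ZFC is consistent.
\begin{enumerate}
\item $\aleph_1^L$ is countable.
\item Completeness holds for every recursive universal theory.
\item Completeness holds for every finite universal theory containing transitivity.
\end{enumerate}
Moreover, completeness holds for all universal theories iff $\aleph_1^{L[a]}$ is countable for every real $a$.
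\end{corollary}

\begin{corollary}\label{cor:nocyclic}
No $\infty$-proof of $A^*$ in $\lab{T^*}$ belongs to $L$. In particular $A^*$ has no recursive proof, and so no cyclic one.
\end{corollary}

\subsection{Failure for geometric theories}

Existential frame rules can force a single world to contain infinitely many points. A formula may be valid because of all of these points together, while a proof has inspected only finitely many when it applies $\Box$-$r$. No set-theoretic hypothesis repairs this.

\begin{theorem}[Incompleteness]\label{thm:geometric}
Completeness fails for some finite geometric theory containing transitivity.
\end{theorem}

\section{Conclusions}

The progress condition of \cite{DGM} captures termination uniformly over recursive universal frame theories exactly when there are countably many constructible reals. It does not do so over all geometric theories, although soundness and cut-elimination hold for all of them.

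Our optimality statements concern the classes of theories. For an individual theory the hypothesis may be superfluous, as it is for transitivity, and we have not characterised those theories. We have also used predicate models throughout. It remains to identify the universal theories for which birelational models give the same logic.

\begin{thebibliography}{99}\small
\bibitem{AP} J.\,P.~Aguilera and L.~Pacheco. Intuitionistic G\"odel-L\"ob without sharps. \emph{ACM Trans. Comput. Log.}, 2025.
\bibitem{DGM} A.~Das, I.~van der Giessen and S.~Marin. Intuitionistic G\"odel-L\"ob logic, \`a la Simpson: labelled systems and birelational semantics. In \emph{CSL 2024}, LIPIcs 288, 22:1--22:18. arXiv:2309.00532.
\bibitem{Davis} M.~Davis. Infinite games of perfect information. In \emph{Advances in Game Theory}, Princeton University Press, 1964.
\bibitem{FD} D.~Fern\'andez-Duque. Fine selection for intuitionistic modal logic: IK4 and IGL. arXiv:2609.27078, 2026.
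\bibitem{Girard} J.-Y.~Girard. $\Pi^1_2$-logic, part 1: dilators. \emph{Ann. Math. Logic} 21, 1981.
\bibitem{Kanamori} A.~Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.
\bibitem{Kechris} A.\,S.~Kechris. The theory of countable analytical sets. \emph{Trans. Amer. Math. Soc.} 202, 259--297, 1975.
\bibitem{Krivine} J.-L.~Krivine. A call-by-name lambda-calculus machine. \emph{Higher-Order Symb. Comput.} 20, 2007.
\bibitem{LS} S.~Lindley and I.~Stark. Reducibility and $\top\top$-lifting for computation types. In \emph{TLCA 2005}.
\bibitem{Lyon} T.\,S.~Lyon. Unraveling loops, recognizing cycles: cyclic nested sequents for (intuitionistic) Grzegorczyk logic. arXiv:2612.11111, 2026.
\bibitem{Mansfield} R.~Mansfield. Perfect subsets of definable sets of real numbers. \emph{Pacific J. Math.} 35, 1970.
\bibitem{Mints} G.\,E.~Mints. Finite investigations of transfinite derivations. \emph{J. Soviet Math.} 10, 1978.
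\bibitem{Negri05} S.~Negri. Proof analysis in modal logic. \emph{J. Philos. Logic} 34, 2005.
\bibitem{Shamkanov14} D.\,S.~Shamkanov. Circular proofs for the G\"odel-L\"ob provability logic. \emph{Math. Notes} 96, 575--585, 2014.
\bibitem{Simpson94} A.\,K.~Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.
\bibitem{Solovay69} R.\,M.~Solovay. On the cardinality of $\Sigma^1_2$ sets of reals. In \emph{Foundations of Mathematics}, Springer, 1969.
\bibitem{Solovay76} R.\,M.~Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25, 1976.
\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:cut}}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $\iota$ map variables into $D_w$. Call $\RR,\Gamma\To\varphi$ \textbf{false} at $(w,\iota)$ if all of $\RR,\Gamma$ hold there and $\varphi$ does not. In any Kripke structure whose frames satisfy $T$, a step whose conclusion is false at $(w,\iota)$ has a premiss that is false at some $(w',\iota')$. Here $\iota'$ differs from $\iota$ only on the fresh variables, $w'\geq w$, and $w'=w$ unless the rule is $\to$-$r$ or $\Box$-$r$. For each rule this is immediate from the corresponding semantic clause or clause of $T$.

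A countermodel to $A$ therefore gives an infinite branch of false sequents along increasing worlds. The value of a variable never changes once it has occurred. So each relational atom of the branch holds at all sufficiently late worlds, and an infinite path of such atoms contradicts termination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Fix an $\infty$-proof $\pi$ of $\To x_0:A$. Write $\RR_\nu,\Gamma_\nu\To\varphi_\nu$ for the sequent at a node $\nu$, and $\nu_0,\nu_1,\dots$ for its premisses, in the order of Figure~\ref{fig:rules}.

\emph{Terms.} Given possibly infinite sets $\RR$ and $\Gamma$, we define typed terms over $(\RR,\Gamma)$ inductively.
\begin{itemize}
\item For $\varphi\in\Gamma$, the \emph{hypothesis} $\hyp\varphi$ has type $\varphi$.
\item A \emph{closure} $[\nu,\sigma,e]$ has type $\sigma\varphi_\nu$. Here $\sigma$ is a map on variables with finite range such that $\sigma\RR_\nu\subseteq\RR$, and $e$ assigns to each $\psi\in\Gamma_\nu$ a term of type $\sigma\psi$.
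\item A term $t$ may be followed by an \emph{eliminator}, in four ways. If $t$ has type $x:B\to C$ and $u$ has type $x:B$, then $t\cdot u$ has type $x:C$. If $t$ has type $x:B_0\land B_1$, then $t\cdot i$ has type $x:B_i$. If $t$ has type $x:\Box B$ and $xRy\in\RR$, then $t\cdot y$ has type $y:B$. Finally, let $c=[\nu,\sigma,e]$ be a closure whose rule is $\lor$-$l$, $\Diamond$-$l$ or $\bot$-$l$, with principal formula $\psi$. If $t$ has type $\sigma\psi$, then $t\cdot\bar c$ has type $\sigma\varphi_\nu$.
\end{itemize}
Terms remain terms when $\RR$ and $\Gamma$ grow. Each term is a hypothesis or closure, its \emph{head}, followed by a \emph{stack} $\vec E$ of eliminators. For $c=[\nu,\sigma,e]$ put
\[
c_j(\vec z;u):=[\nu_j,\ \sigma[\vec y\mapsto\vec z],\ e[\psi\mapsto u]],
\]
where $\vec y$ are the fresh variables of the step at $\nu$, and $\psi$ is the formula that its $j$th premiss adds to $\Gamma_\nu$. We omit arguments that are not needed.

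\emph{The machine.} We build a derivation from the root upwards, attaching to each sequent $\RR,\Gamma\To\varphi$ a term of type $\varphi$ over $(\RR,\Gamma)$. We begin with the closure of the root of $\pi$ under the constant substitution $x_0$. Below, $c=[\nu,\sigma,e]$, the rule named is the one at $\nu$, and $t$ is the value of $e$ at its left principal formula.

In the following cases we print $\s{rep}$ and rewrite the front of the term, keeping the rest of the stack. The index $i$ or variable $y$ is the one used at $\nu$, except in $\land$-$r$.
\[
\begin{array}{ll@{\qquad}ll}
\s{id}: & c\red t & \lor\text{-}l,\Diamond\text{-}l,\bot\text{-}l: & c\red t\cdot\bar c\\
\s{rep}: & c\red c_0 & {\to}\text{-}r: & c\cdot u\red c_0(u)\\
\s{cut}: & c\red c_1(c_0) & \land\text{-}r: & c\cdot i\red c_i\\
\land\text{-}l: & c\red c_0(t\cdot i) & \Box\text{-}r: & c\cdot z\red c_0(z)\\
{\to}\text{-}l: & c\red c_1(t\cdot c_0) & \lor\text{-}r: & c\cdot\bar d\red d_i(c_0)\\
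\Box\text{-}l: & c\red c_0(t\cdot\sigma y) & \Diamond\text{-}r: & c\cdot\bar d\red d_0(\sigma y;c_0)
\end{array}
\]
In the remaining cases we print another rule, and $\red$ gives the terms for its premisses. The variables $z,\vec z$ are fresh, and outside the ranges of the substitutions in the term.
\begin{itemize}
\item If $\nu$ concludes a frame rule, print its $\sigma$-instance, with $c\cdot\vec E\red c_j(\vec z)\cdot\vec E$.
\item If $\nu$ concludes a right rule and the stack is empty, print its $\sigma$-instance. For $\to$-$r$ on $x:B\to C$ we have $c\red c_0(\hyp{\sigma x:B})$. For $\Box$-$r$ we have $c\red c_0(z)$. Otherwise $c\red c_j$.
\item If the head is a hypothesis and the stack is nonempty, print the left rule for that hypothesis. For $\bot$-$l$ there is no premiss. The other cases are:
\[
\begin{array}{l@{\qquad}l}
\hyp{x:B\to C}\cdot u\cdot\vec E\red u\text{ and }\hyp{x:C}\cdot\vec E, & \hyp{x:\Box B}\cdot y\cdot\vec E\red\hyp{y:B}\cdot\vec E,\\
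\hyp{x:B_0\land B_1}\cdot i\cdot\vec E\red\hyp{x:B_i}\cdot\vec E, & \hyp{\varphi_0\lor\varphi_1}\cdot\bar d\cdot\vec E\red d_j(\hyp{\varphi_j})\cdot\vec E,\\
\hyp{x:\Diamond B}\cdot\bar d\cdot\vec E\red d_0(z;\hyp{z:B})\cdot\vec E.
\end{array}
\]
\item If the term is $\hyp\varphi$, print the finite cut-free derivation of $\RR,\Gamma\To\varphi$.
\end{itemize}
By typing, these cases are exhaustive, and each reduct has the type required by its premiss. The output is cut-free. It therefore contains only labelled subformulas of $A$, and is a derivation of $\lab T$.

\emph{Progress.} Suppose that the output has an infinite branch whose atoms form a terminating relation $\RR_\infty$. From now on we consider terms over $\RR_\infty$ and the set of all formulas. In $\red$ we let $z,\vec z$ be any variables for which the reduct is such a term. A term \emph{halts} if it starts no infinite $\red$-sequence. The branch shows that the initial term does not halt. We show that it does.

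Define \emph{good} stacks and \emph{reducible} terms by induction on their type. A term $t$ is reducible if $t\cdot\vec E$ halts for every good stack $\vec E$. The empty stack is good for every type, so reducible terms halt. The other good stacks are:
\begin{itemize}
\item for $x:B\to C$, the stacks $u\cdot\vec E$ with $u$ reducible and $\vec E$ good for $x:C$;
\item for conjunctions and boxes, the stacks $i\cdot\vec E$ and $y\cdot\vec E$ with $\vec E$ good for the resulting type;
\item for $\varphi_0\lor\varphi_1$, the stacks $\bar d\cdot\vec E$ such that $d_j(u)\cdot\vec E$ halts for both $j$ and all reducible $u$ of type $\varphi_j$;
\item for $x:\Diamond B$, the stacks $\bar d\cdot\vec E$ such that $d_0(z;u)\cdot\vec E$ halts whenever $xRz\in\RR_\infty$ and $u$ is reducible of type $z:B$;
\item for $x:\bot$, all stacks.
\end{itemize}
Hypotheses are reducible, by induction on their type: each reduct displayed above halts by the definition of a good stack and the inductive hypothesis.

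Consider the pairs $(\nu,\sigma)$ with $\sigma\RR_\nu\subseteq\RR_\infty$, and place $(\nu_j,\sigma[\vec y\mapsto\vec z])$ below $(\nu,\sigma)$. This relation is wellfounded. Indeed, an infinite descent follows a branch of $\pi$. By freshness the substitutions never change on a variable once it has occurred, so they map an infinite path of that branch into $\RR_\infty$.

By induction on $(\nu,\sigma)$ we show that $c=[\nu,\sigma,e]$ is reducible whenever all values of $e$ are. The inductive hypothesis says that each term $c_j(\vec z;u)$, with $u$ reducible, is reducible. Let $\vec E$ be good. We check that all reducts of $c\cdot\vec E$ halt.
\begin{itemize}
\item For $\s{id}$, $\s{rep}$, $\s{cut}$ and frame rules, $c$ is replaced by a reducible term.
\item The same holds for $\land$-$l$, $\to$-$l$ and $\Box$-$l$, since $t\cdot i$, $t\cdot c_0$ and $t\cdot\sigma y$ are reducible by the definition of good stacks.
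\item For $\lor$-$l$, $\Diamond$-$l$ and $\bot$-$l$, the stack $\bar c\cdot\vec E$ is good by the inductive hypothesis, and $t$ is reducible.
\item For a right rule with $\vec E$ empty, each reduct is reducible, since hypotheses are.
\item For $\to$-$r$, $\land$-$r$ and $\Box$-$r$ with $\vec E$ nonempty, the reduct is a reducible term followed by a good stack. For $\lor$-$r$ and $\Diamond$-$r$, it halts because $c_0$ is reducible and $\vec E$ is good.
\end{itemize}
Thus the initial term halts, a contradiction.
\end{proof}

\section{Appendix for Section~\ref{sec:complete}}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Suppose that Denier has a winning strategy in $G(0,\varnothing)$ from $p$. Take as worlds the finite plays that follow it and end in a state, ordered by extension. Give each world $w$ the domain, relation and letters of its last state $(D_w,\RR_w,\Gamma_w)$. An increasing sequence of worlds is eventually constant or determines an infinite play. So the structure is terminating, by (S1) in the first case and by the winning condition in the second. Hence it is in $\PP T$.

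By induction on $B\in\Sigma$ we have $w,x\vDash B$ iff $x:B\in\Gamma_w$. For $\bot,\land,\lor,\Diamond$ use (S2)--(S4). An implication or box in $\Gamma_w$ lies in all later $\Gamma_{w'}$, and so holds by (S3). One outside $\Gamma_w$ is an open challenge, and Denier's answer refutes it. Thus $A$ fails at $x_0$ in the first world.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:targets}]
The statement $p\notin V(m,Z)$ is $\Sigma^1_2$ in $T$ and $Z$: there is a strategy such that, for all plays, no sequence is an infinite path (and some arithmetical conditions hold). By Shoenfield absoluteness, $L[T]$ computes $V(m,Z)$ correctly for each $Z\in L[T]$. So $N\in L[T]$, and $L[T]$ is correct about the feasibility of its sets.

(1) Let Denier have a winning strategy in $G(n+1,X\cup N)$ from $p$. In $G(n,X)$ he follows it until Prover plays $c_n$, at a state $u$ say. Since $u\notin N$, some answer lies outside $V(n,X)$. He gives it, and follows a winning strategy from there. This wins, because an infinite play has the same union as each of its tails.

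(2) A \emph{ranked state} is a pair $(q,\rho)$, where $q\in N$ and $\rho:D_q\to\omega_1$ satisfies $\rho(x)>\rho(y)$ for all $xRy\in\RR_q$. Here $\omega_1$ is the true $\omega_1$. Extend $\sqsubseteq$ to ranked states componentwise. For a set $Q$ of ranked states and a ranked state $a$, put
\[
Y(Q,a):=\{u\in N\mid\text{there is no }(q',\rho')\in Q\text{ with }a\sqsubseteq(q',\rho')\text{ and }u\sqsubseteq q'\}.
\]
Let $Q_0$ be the set of all ranked states, take intersections at limits, and put
\[
Q_{\gamma+1}:=\{(q,\rho)\in Q_\gamma\mid Y(Q_\gamma,(q,\rho))\text{ is not feasible at }q\}.
\]
By the first paragraph, this recursion gives the same result when carried out in $L[T]$ with the ordinal $\omega_1$ as a parameter. So all the sets $Y(Q_\gamma,a)$ are in $L[T]$. The sequence reaches a fixed point $Q$.

We claim that $Q$ is empty. For each $a=(q,\rho)\in Q$, choose an answer $r_a$ to $c_n$ at $q$ and a winning strategy $\tau_a$ for Denier in $G(n+1,X\cup Y(Q,a))$ from $r_a$. Given $a\in Q$, Denier plays $G(n,X)$ from $r_a$ as follows. He follows $\tau_a$ until Prover plays $c_n$ at some state $u$. If $u\notin N$, he wins as in (1). Otherwise, since $u\notin Y(Q,a)$, there is $a'=(q',\rho')\in Q$ with $a\sqsubseteq a'$ and $u\sqsubseteq q'$. He answers $r_{a'}$, which is legal by \eqref{eq:mono}, and continues in the same way with $a'$.

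This strategy avoids $X$. A play with finitely many switches ends by following a winning strategy. In a play with infinitely many switches, the union of the play is the union of the states $q,q',\dots$. It is ranked by $\rho\cup\rho'\cup\cdots$, and so is terminating. Hence $r_a\notin V(n,X)$, which contradicts $q\in N$. This proves the claim.

The union of the $q_l$ is countable and terminating, so it has a rank function $\rho$ into $\omega_1$. Put $a_l:=(q_l,\rho\restriction D_{q_l})$. By the claim there is $\gamma_l$ with $a_l\in Q_{\gamma_l}\setminus Q_{\gamma_l+1}$. Choose $k$ with $\gamma_k$ least, and let $Y:=Y(Q_{\gamma_k},a_k)$. This set is feasible at $q_k$, and by \eqref{eq:mono} at every later $q_l$. All the $a_l$ lie in $Q_{\gamma_k}$, so $a_{\max(k,l)}$ witnesses that $q_l\notin Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strategy}]
List the sets of states in $L[T]$ as $Z_0,Z_1,\dots$, each infinitely often. Prover keeps a finite list $Y_0,\dots,Y_{n-1}$ of sets in $L[T]$, initially empty. Writing $X_i:=\bigcup_{j<i}Y_j$, she maintains that $Y_i\subseteq N(i,X_i)$ for all $i<n$, and that the current state $p$ lies in $V(n,X_n)$.

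To move, she first appends $Y_n:=N(n,X_n)$ repeatedly, until the length $n$ of the list exceeds the indices of the finitely many challenges open at $p$. This preserves the invariant by Lemma~\ref{lem:targets}(1). Now Prover has no move in $G(n,X_n)$, so $p\in V(n,X_n)$ implies $p\in X_n$. She takes the least $i$ with $p\in Y_i$, and deletes all entries after $Y_i$. Suppose that she has played $c_i$ exactly $m$ times before. She replaces $Y_i$ by $Z_m$ if $Z_m$ is a subset of $N(i,X_i)$ feasible at $p$, and by $N(i,X_i)$ otherwise. Then she plays $c_i$. By feasibility, the invariant holds after any answer.

Consider a play, and let $i$ be least such that $c_i$ is played infinitely often. From some point on no smaller index is played and $X_i$ is constant. Let $q_0\sqsubseteq q_1\sqsubseteq\cdots$ be the states at which $c_i$ is played after that point. They lie in $N(i,X_i)$. The set $Y_i$ chosen at $q_l$ is unchanged until $c_i$ is next played, so it contains $q_{l+1}$. If the union were terminating, Lemma~\ref{lem:targets}(2) would give $Y\in L[T]$ that contains no $q_l$ and is feasible at all late $q_l$. As $Y$ is listed infinitely often, Prover chooses it at some $q_l$. Then $q_{l+1}\in Y$, a contradiction.
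\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Section~\ref{sec:cut}, only the implication from (i) to (ii) remains. We \emph{saturate} a sequent $\RR,\Gamma\To\Delta$ by repeating the following round on each branch. Here $D$ consists of $x_0$ and the variables of $\RR$.
\begin{enumerate}
\item Apply frame rules to violated instances over $D$ until $(D,\RR)$ satisfies $T$. This stops, since each premiss gains an atom over $D$ and no variable is added.
\item Cut on each member of $D\times\Sigma$ that is not yet in $\Gamma\cup\Delta$.
\item If $\RR$ has a cycle, apply $\s{rep}$ forever. Otherwise, if $\Gamma$ meets $\Delta$ or (S2) or (S3) fails, close the branch by at most one logical step and finite identity derivations.
\item Otherwise, if (S4) fails, apply $\Diamond$-$l$ to an offending formula and begin a new round. If (S4) holds, stop: the sequent is $\RR_p,\Gamma_p\To\Delta_p$ for a state $p$.
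\end{enumerate}
Saturation removes nothing from either side.

Saturate $\To x_0:A$. Each state reached is in $V(0,\varnothing)$ by Lemma~\ref{lem:counter}, and from it we follow the strategy of Proposition~\ref{prop:strategy}. That is, we apply $\to$-$r$ or $\Box$-$r$ to the challenge chosen by Prover, and saturate the premiss. Each state reached in this way is an answer to that challenge, so we can continue.

Consider an infinite branch of the resulting derivation. It is progressing if it has a cycle, or if it repeats a challenge infinitely often. Assume neither. Each variable other than $x_0$ was introduced as a successor of a parent variable, by $\Diamond$-$l$ or $\Box$-$r$. Each $x:\Diamond B$ is used at most once, since its witness persists, and each $x:\Box B$ is used finitely often. So the variables form a finitely branching tree. If this tree were finite, the branch would use $\Diamond$-$l$ finitely often and play finitely many challenges, each finitely often; it would then be finite. So the tree is infinite, and K\"onig's Lemma gives an infinite path.
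\end{proof}

\section{Appendix for Section~\ref{sec:necessity}}\label{app:necessity}

\begin{proof}[Proof of Lemma~\ref{lem:sorts}]
Let $\mathbb B_h$ be the complete binary tree with $h$ levels, in which each node sees its proper descendants. A \emph{copy} of a frame is given by a map, not necessarily injective, that preserves and reflects $R$. For a subset $X$ of a frame, let $\rk(X)$ be the supremum of the $h$ such that $X$ contains a copy of $\mathbb B_h$.

A disjoint union of chains has rank at most $2$. Indeed, a copy of $\mathbb B_3$ would lie in one chain and so identify the two children of the root, which have different successors. Also $\rk(X\cup X')\leq\rk(X)+\rk(X')$. For this it suffices that every red--blue colouring of $\mathbb B_{a+b+1}$ contains a red copy of $\mathbb B_{a+1}$ or a blue copy of $\mathbb B_{b+1}$. Suppose that the root is red and $a>0$, the case $a=0$ being trivial. By induction, either one of the two subtrees has a blue $\mathbb B_{b+1}$, or both have a red $\mathbb B_a$, which combine with the root.

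Put $h_i:=(2k+1)(k+1-i)+1$ for $0\leq i\leq k$. Let $M_i$ be the disjoint union of $m_i:=1+\sum_{j<i}|M_j|$ trees $\mathbb B_{h_i}$. In a copy of $M_i$, different trees have disjoint images, since each node is comparable with some node of its own tree. Let $\sort_i(y)$ say:
\begin{quote}
$y$ sees every point of some copy of $M_i$, and no point of some copy of $M_{i-1}$.
\end{quote}

In a padding, the points of $F_i$ satisfy $\sort_i$. No other point $y$ does:
\begin{itemize}
\item The root sees all other points, so it fails the second condition.
\item A marker in $M_j$ sees fewer than $m_i$ points if $j<i$, and no chain of $h_i$ points if $j\geq i$.
\item If $y\in F_j$ with $j>i$, the successors of $y$ have rank at most $2k+h_j<h_i$.
\item If $y\in F_j$ with $j<i$, then $y$ sees all but fewer than $m_{i-1}$ markers. The points that are not markers have rank at most $2k+1<h_{i-1}$, so a copy of $M_{i-1}$ contains at least $m_{i-1}$ markers.
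\end{itemize}

Let $\Psi$ be the conjunction of all $\Diamond q_m$ and of
\[
\begin{array}{ll@{\qquad}ll}
\Box(q_m\to\Diamond q_{m'}) & \text{if }mRm', & \Box(q_m\land\Diamond q_{m'}\to\bot) & \text{if not }mRm',\\
\Box(p_i\to\Diamond q_m) & \text{if }m\in M_i, & \Box(p_i\land\Diamond q_m\to\bot) & \text{if }m\in M_{i-1}.
\end{array}
\]
Items (1) and (2) are now clear. For (3), choose successors of $e$ satisfying $q_m$ for the roots $m$ of $M_i$, then successors of these for their children, and so on. This map preserves $R$ by transitivity, and reflects it by the top right formulas. In the same way we obtain a copy of $M_{i-1}$ above $d$. By the bottom right formulas, $e$ sees none of it.
\end{proof}

\paragraph*{The clauses $\mathcal H$}
Writing recursion equations as clauses for graphs, every recursively enumerable relation is defined in the least model of finitely many Horn clauses over $(\omega,\s Z,\s S)$. Using $\s Y_0$ and $\s Y_1$, further clauses generate the codes of the finite initial segments $s'$ of $s$. We derive $\s{Gt}(i,j)$ when $j\prec_{s'}i$ for one of them. Finally, the graphs of the two projections of Cantor's pairing function are binary relations, defined from $\s Z$ and $\s S$ by a simultaneous Horn recursion. With these, predicates of higher arity are replaced by unary predicates on codes.

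\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Suppose that $w_\varnothing,d\vDash\Phi$ in a structure of $\PP{T^*}$. We consider only worlds above $w_\varnothing$ and successors of $d$. A \emph{cell} is such a point satisfying $p_{\s O}$. At each world, interpret $\own$ and the predicates $P$ of $U$ on cells by the formulas $\own$ and $P^\exists$, with every $\sort_i$ replaced by the letter $p_i$. These relations persist along $\leq$, and a unary $P$ holds exactly where $\widehat P$ does.

By Lemma~\ref{lem:sorts}(3), $P$ implies $P^\exists$. By the same lemma, $P^\forall$ implies $P$, since $\Phi$ gives each cell ports and a token with the right letters. Hence the cells of each world satisfy $U$. By (V1), a cell that is not $\s{Done}$ owns some point. By (V2), if $\s{Ord}(u,u')$ then each point owned by $u$ sees each point owned by $u'$.

\emph{Claim.} Above every world there is one containing cells $o_0,\dots,o_n$, each owning a point, with $\s Z(o_0)$ and $\s S(o_i,o_{i+1})$ for $i<n$, such that for each $b\in\{0,1\}$ some still later world satisfies $\s Y_b(o_n)$.

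Since $\Box\chi$ fails at $d$ in every world, we can move to a world with a $p_{\s A}$-point $a_0$ that sees a cell $o_0$ which is $\s Z$ and not $\s{Done}$. Suppose that at the current world a $p_{\s A}$-point $a_i$ sees a cell $o_i$ that is not $\s{Done}$. Then $o_i$ owns a point. If $o_i$ satisfies the second disjunct of $\theta$, then both $\lnot\wh Y_0$ and $\lnot\wh Y_1$ fail at $o_i$, and we stop with $n=i$.

Otherwise the first disjunct holds, and we move to a world where $o_i$ is $\s{Ext}$ and not $\s{Old}$. There $a_i$ sees a $p_{\s A}$-point. By termination and transitivity it sees one, $a_{i+1}$, that sees no further $p_{\s A}$-point. Then $a_{i+1}$ sees a cell $o_{i+1}$, and this cell is not $\s{Ext}$. As $a_i$ sees both cells, $\s{Blk}(o_i,o_{i+1})$ holds. By (U3) we have $\s S(o_i,o_{i+1})$, and $o_{i+1}$ is not $\s{Done}$. The process stops, since otherwise $a_0,a_1,\dots$ would violate termination. This proves the claim.

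Say that a cell \emph{has number $i$} if it ends an $\s S$-path of length $i$ from a $\s Z$-cell. By (U2), cells with a common number are $\s{Eq}$-related and cannot carry opposite bits. So each world $w$ determines a partial function $\xi_w$, with $\xi_w(i)=b$ iff some cell with number $i$ is $\s Y_b$. These functions increase with $w$. By the claim and (U1), each $w$ has two extensions whose functions are both defined on some $\{0,\dots,n\}$ and differ at $n$. In particular $\xi_w(n)$ is undefined.

Iterating, we obtain a binary tree of worlds along whose branches the numbers $n$ strictly increase. Each branch determines a total $\xi\in2^\omega$, continuously and injectively. These reals therefore form a perfect set. We show that they all lie in $\CC$, which contradicts Fact~\ref{fact}(3).

Fix a branch and its real $\xi$. For each $i$ choose, at some world of the branch, a $\s{Done}$ cell $u_i$ with number $i$ that owns a point $v_i$. Suppose that $j\prec_\xi i$. The derivation of $\s{Gt}(i,j)$ in $\mathcal H_\xi$ mentions finitely many numbers. Take a sequence $o_0,\dots,o_n$ from the claim, on this branch, with $n$ larger than all of them. The map $m\mapsto o_m$ preserves the input facts used, so $\s{Gt}(o_i,o_j)$ holds. By (U4) and (V2), $v_i$ sees $v_j$ at all late worlds of the branch. An infinite $\prec_\xi$-descending sequence would thus violate termination. Hence $\xi\in\CC$.
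\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:countable}]
We first build a Kripke structure, not terminating, in which all plays of the game take place.

\emph{Worlds.} There is an initial world, with no blocks and the empty string. Every other world consists of numbers $n_1<\dots<n_l$, a counter $j\leq n_l+1$, and a binary string $s$ of length $\max(n_l,j)$. A world is \emph{finished} if it is initial or $j=n_l+1$. The order $\leq$ is generated by two moves.
\begin{itemize}
\item An unfinished world may \emph{advance}, increasing $j$ by one. If $j$ was $n_l$, an arbitrary bit is appended to $s$.
\item A finished world may \emph{start a block} with any string $s'\supseteq s$, setting $n_{l+1}:=|s'|$ and $j:=0$.
\end{itemize}

\emph{Cells.} The cells of a world are the pairs $(h,i)$ with $1\leq h\leq l$ and $i\leq n_h$, where $i\leq j$ if $h=l$. All are $\s{Done}$ except for $(l,j)$ in an unfinished world. So $i<|s|$ for $\s{Done}$ cells. Let $\s S$ link $(h,i)$ to $(h,i+1)$. Let $\s{Blk}$ and $\s{Eq}$ be equality of first and of second coordinates. A cell is $\s{Ext}$ if it has an $\s S$-successor, and $\s{Old}$ if it has a $\s{Done}$ one. Pull back the predicates of $\mathcal H$ other than $\s S$ from $\mathcal H_s$ along $(h,i)\mapsto i$. Let $\s{Ord}$ be the restriction of $\s{Gt}$ to $\s{Done}$ cells.

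These relations increase along $\leq$ and satisfy $U$. For $\mathcal H$, note that $\s S$ occurs only in premisses. For the first clause of (U3), if $o$ is $\s{Ext}$ and not $\s{Old}$, then its successor is the only cell of its block that is not $\s{Ext}$. The other clauses are immediate.

\emph{Frames.} For each cell $o$ take points $a(o)$, $o$, $u_P(o)$, $u_=(o)$, $v(o)$ and $t(o)$, of sorts $\s A$, $\s O$, $P$, $=$, $\s V$ and $\s K$. Let $R$ be the transitive closure of the following edges.
\begin{itemize}
\item $a(o)$ sees $o$, and sees $a(o')$ if $\s S(o,o')$.
\item $o$ sees its ports and $v(o)$. Both $u_=(o)$ and $v(o)$ see $t(o)$.
\item $u_P(o)$ sees $t(o')$ if $P(o,o')$. For unary $P$, it sees $t(o)$ if $P(o)$.
\item For $\s{Done}$ cells, $v(h,i)$ sees $v(h',i')$ if $i'\prec_si$, or if $i'=i$ and $h'<h$.
\end{itemize}
This is a sorted frame. We give the world its padding, with the standard valuation. On cells, $P^\exists$ and $P^\forall$ both define $P$. The only token of $o$ is $t(o)$. The only point owned by $o$ is $v(o)$, because such a point is both weakly above and weakly below $v(o)$. A cell $o$ that is not $\s{Done}$ sees no other $\s V$-point than $v(o)$. It follows that each frame satisfies $T^*$.

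The root satisfies $\Phi$ at every world. The conjunct $\lnot\Box\chi$ holds because we can always finish the current block and start another. A cell $(h,i)$ satisfies the first disjunct of $\theta$ if $i<n_h$, and the second if $i=n_h$: while it is not $\s{Done}$, advancing refutes the respective antecedent. The other conjuncts are positive formulas or boxed implications between positive formulas, and are classically true in each frame.

\emph{Following the proof.} By Theorem~\ref{thm:cut}, fix a cut-free $\infty$-proof of $A^*$. A \emph{configuration} is a triple $(\nu,w,\iota)$ such that the sequent at the node $\nu$ is false at $(w,\iota)$, and $\iota$ sends almost all variables to the root. There are countably many configurations. We start at the conclusion, in the initial world, with all variables sent to the root, and move to false premisses as in the proof of Proposition~\ref{prop:sound}.

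At rules other than $\to$-$r$ and $\Box$-$r$ we keep the world and follow a fixed policy, which takes the left premiss of $\to$-$l$ whenever it is false. Consequently $\theta$ enters the left-hand side only with labels that denote cells. As the proof is cut-free, the only implications and boxes that occur on the right are the following.
\begin{itemize}
\item $x_0:\lnot\Phi$. We keep the world.
\item $x_0:\Box\chi$. We call such a configuration, at which $\Box$-$r$ is applied, a \emph{station}. Here we may choose any $s'\supsetneq s$. We finish the current block, if necessary, using the bit $s'(|s|)$. Then we start a block with $s'$ and send the fresh variable to $a(l+1,0)$.
\item $y:\chi$. The world has not changed since the last station, so the premiss is already false. We keep the world.
\item $\wh{Ext}\to\wh{Old}$, at a cell $(h,i)$. It is false only if $h=l$, $i<n_l$ and $j\in\{i,i+1\}$. We move to $j=i+1$, which does not change the string.
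\item $\lnot\wh Y_b$, at a cell $(h,i)$. It is false only if $s(i)=b$, in which case we keep the world, or if $i=j=n_l$, in which case we advance with the bit $b$.
\end{itemize}
Thus our only choices are made at stations. The choice of $s'$ at a station $\kappa$ determines the run up to the next station, or forever if there is none. During this run at most one bit is appended to $s'$. We call it $b(\kappa,s')$ when it exists.

Say that a station $\kappa$ with string $s$ \emph{rejects} $\xi\in2^\omega$ if $s\subseteq\xi$ and $b(\kappa,\xi\restriction n)=1-\xi(n)$ for all $n>|s|$. Such a $\xi$ is determined by $\kappa$ and $\xi(|s|)$. So only countably many reals are rejected by any station.

Suppose that $\xi\in\CC$ is rejected by no station. At each station we can then choose an initial segment of $\xi$ for which the appended bit, if any, agrees with $\xi$. This gives an infinite branch along which all strings are initial segments of $\xi$. Its relational atoms are mapped into the union of the frames visited. This union is the padding of a sorted frame. Its sort $\s A$ is a disjoint union of finite chains, its sort $\s V$ is terminating because $\prec_\xi$ is a well-order, and its other sorts are antichains. So the union is terminating and the branch is not progressing, a contradiction. Hence $\CC$ is countable.
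\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:complete} gives (1)$\Rightarrow$(2), since $L[T]=L$ for recursive $T$. The implication (2)$\Rightarrow$(3) is trivial, and Theorem~\ref{thm:necessary} gives (3)$\Rightarrow$(1). Statement (1) is false in $L$ and true after collapsing $\omega_1$.

In the last assertion, one direction is Theorem~\ref{thm:complete}. For the other, repeat the construction with $\CC_a$, for $a\in2^\omega$. Give $\mathcal H$ two more input predicates $\s I_0,\s I_1$, interpreted in $\mathcal H_s$ as $a^{-1}(0)$ and $a^{-1}(1)$. For each $n$, add to $U$ the clause
\[
\s Z(o_0)\land\s S(o_0,o_1)\land\dots\land\s S(o_{n-1},o_n)\to\s I_{a(n)}(o_n).
\]
These clauses make the map $m\mapsto o_m$ in Lemma~\ref{lem:valid} preserve the new inputs, and they hold in the structure of Lemma~\ref{lem:countable}. So both proofs apply, and completeness for the resulting theory makes $\CC_a$ countable.
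\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nocyclic}]
Being an $\infty$-proof is a $\Pi^1_2$ property. So a proof belonging to $L$ would be a proof in the sense of $L$. This contradicts Theorem~\ref{thm:necessary} applied in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Consider the sorted frame whose sorts are, in order and with $n$ ranging over $\omega$,
\[
\{e_n\},\quad\{\alpha\},\quad\{\beta\},\quad\{\gamma\},\quad\{\delta\},\quad\{a_n\},\quad\{b_n,c_n\},\quad\{t_0\},\quad\s K=\{t_{n+1}\},\quad\{\tau\}.
\]
Its relation is the transitive closure of
\[
e_{n+1}Re_n,\ \ e_nRt_n,\ \ e_nR\delta,\ \ \alpha Ra_n,\ \ \beta Rb_n,\ \ \gamma Rc_n,\ \ a_nRb_n,\ \ a_nRc_n,\ \ b_nRt_n,\ \ c_nRt_{n+1},\ \ t_nR\tau.
\]
Its padding $F$ is terminating. Call $\alpha,\beta,\gamma,\delta,t_0,\tau$ the \emph{named} points, and put
\begin{align*}
t\sim t'&:=tR\tau\land t'R\tau\land\exists b\,(\beta Rb\land bRt\land bRt'),\\
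t\lessdot t'&:=tR\tau\land t'R\tau\land\exists a,b,c\,(\alpha Ra\land\beta Rb\land\gamma Rc\land aRb\land aRc\land bRt\land cRt').
\end{align*}
In $F$ these define equality and the successor relation on $\{t_n\mid n\in\omega\}$. So $F$ satisfies the universal closures of:
\begin{align*}
&\text{(G1)}&&t_0\sim t_0,\qquad\sort_{\s K}(t)\to t\sim t,\qquad t\lessdot t'\to t\sim t\land t'\sim t';\\
&\text{(G2)}&&t\sim t\to\exists t'\,(t\lessdot t'),\qquad t\sim t\to t_0\sim t\lor\exists t'\,(t'\lessdot t);\\
&\text{(G3)}&&t\sim u\land t\lessdot t'\land u\lessdot u'\to t'\sim u',\qquad t\sim u\land yRt\to yRu;\\
&\text{(G4)}&&t'\lessdot t\land yRt\land yR\delta\to\exists y'\,(yRy'\land y'Rt'\land y'R\delta).
\end{align*}
Let $T$ consist of transitivity and these sentences, with the named points replaced by universally quantified variables restricted to their sorts. Then $T$ is a finite geometric theory, true in $F$. With two new letters $r,s$, and $c$ ranging over the named points, let
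\[
A:=\Big(\Psi\land\textstyle\bigwedge_c\Diamond p_c\land\Diamond\big(p_\beta\land\Box(r\lor\Box s)\big)\Big)\to\Diamond r\lor\Box(p_{\s K}\to s).
\]

\emph{$A$ is valid.} In a structure of $\PP T$, let the antecedent hold and $\Diamond r$ fail at $w,d$. Interpret the named points by successors of $d$ with the corresponding letters, choosing $\beta$ to satisfy $\Box(r\lor\Box s)$. By Lemma~\ref{lem:sorts}(3), (G1)--(G4) hold at all worlds above $w$. By (G1) and (G2) there is a sequence $t_0\lessdot t_1\lessdot\cdots$ at $w$. Each $t_n$ is seen at $w$ by a successor $b_n$ of $\beta$. Since $d$ sees $b_n$, the letter $r$ fails there, and so $w,b_n\vDash\Box s$.

Now let $w'\geq w$, and let $z$ be a successor of $d$ satisfying $p_{\s K}$ at $w'$. Then $z\sim z$. An infinite $\lessdot$-descending sequence from $z$ would give, by (G4) starting from $y=d$, an infinite $R_{w'}$-path. So (G2) yields $z_0\lessdot\dots\lessdot z_n=z$ with $t_0\sim z_0$. By (G3) we get $t_n\sim z$, and then $b_n$ sees $z$. Thus $w',z\vDash s$, as required.

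\emph{$A$ is not provable.} Otherwise it has a cut-free $\infty$-proof, by Theorem~\ref{thm:cut}. Regard $F$ as a one-world structure with the standard valuation, with $r$ false and $s$ true everywhere, and send $x_0$ to the root. The antecedent of $A$ is true there. We follow a branch on which the left-hand side stays true, and the right-hand side is either false or one of
\[
x_0:A,\qquad x_0:\Diamond r\lor\Box(p_{\s K}\to s),\qquad x_0:\Box(p_{\s K}\to s).
\]
No such sequent is initial. Every step has a premiss of this kind, except $\Box$-$r$ applied to the last of the three formulas.

Suppose that we meet this step. The formulas $y:s$ and $y:\Box s$ on the left have labels that denote successors of $\beta$, and each such point sees at most one $t_n$. Choose $m\geq1$ so that $t_m$ is not one of these finitely many points and is seen by none of them. Change the valuation so that $r$ is true everywhere and $s$ is false exactly at $t_m$. The left-hand side remains true, since $r$ occurs there only positively, and all other occurrences of $s$ lie within $r\lor\Box s$. Sending the fresh variable to $t_m$ makes the premiss false. From there we follow false premisses.

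In either case we obtain an infinite branch whose relational atoms are mapped into the terminating frame $F$. This branch is not progressing, a contradiction.
\end{proof}

\end{document}
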